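\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{introthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}

\title{The smallest $k$-dilation of maps between ellipses and between rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the smallest $k$-dilation of a degree one map between two $n$-dimensional ellipses for every $k>n/2$. When $k>(n+1)/2$ we find it up to a dimensional constant, and we do the same for rectangles. When $k=(n+1)/2$ there is a further obstruction, coming from linking numbers and the isoperimetric profile, and we find the answer up to a logarithmic factor.
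\end{abstract}

\maketitle

The $k$-dilation $\Dil_k(F)=\sup|\Lambda^k dF|$ is the largest factor by which a map $F$ stretches $k$-dimensional volume. This paper is about the following question.

\begin{ques}
Given two $n$-dimensional ellipses, or two $n$-dimensional rectangles, how small can the $k$-dilation of a degree one map from the first to the second be?
\end{ques}

Guth studied this question in a series of papers \cite{G0,G1,G2,G3}, and showed that the linear map can be very far from the best one. The cases $k=1$ and $k=n$ are classical, and for rectangles he settled $k=n-1$ up to a constant factor \cite{G1}. As far as we know, no case with $2\le k\le n-2$ has been settled. We deal here with the upper half of the range.

We need some notation. Let $R$ and $S$ be rectangles with sides $R_1\le\dots\le R_n$ and $S_1\le\dots\le S_n$, and with volumes $V_R$ and $V_S$. Put $Q_i=S_i/R_i$. Let $E(R)\subset\RR^{n+1}$ be an ellipse with principal axes $R_0\le R_1\le\dots\le R_n$. Whatever $R_0$ is, $E(R)$ is uniformly bilipschitz to the double $DR$ of $R$. We write $D_k(E(R),E(S))$ for the infimal $k$-dilation of a degree one map between the ellipses. We write $D_k(R,S)$ for the same infimum over maps of pairs $(R,\partial R)\to(S,\partial S)$. The constants in $\lesssim$ and $\sim$ depend only on $n$.

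The main known lower bound, from \cite{G2}, is
$$W_k(R,S)=\max_{0\le j<k\le l\le n} Q_1\cdots Q_j\,(Q_{j+1}\cdots Q_l)^{\frac{k-j}{l-j}}.$$
It measures how hard it is to fit $S$ inside $R$ without shrinking any $k$-dimensional surface. Our first theorem says that for large $k$ nothing else gets in the way. Let $R'$ and $S'$ be the $(n-1)$-dimensional rectangles obtained by omitting $R_1$ and $S_1$.

\begin{introthm}
If $(n+1)/2<k<n$, then
$$D_k(E(R),E(S))\sim W_k(R,S),$$
$$D_k(R,S)\sim \max\{W_k(R,S),\,W_k(R',S')\}.$$
\end{introthm}

For example, in this range the unit sphere maps onto every ellipse of the same volume with degree one and bounded $k$-dilation. The range cannot be enlarged. For $k\le(n+1)/2$, Guth \cite{G0} used the linking invariant to prove that
$$D_k(E(R),E(S))^{\frac{n+1}{k}}\gtrsim Q_{n+1-k}\,Q_1\cdots Q_n, \eqno{(*)}$$
and the right-hand side is unbounded in the example just mentioned.

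Next we consider the critical case $k=(n+1)/2$, where linking first appears. Here $W_k$ and $(*)$ together still fall short of the truth. Define
$$w_S(s)=\min_{0\le j<k}S_1\cdots S_j\,s^{k-j},$$
$$H_k(R,S)=\sup_{0<s\le S_k}\ \min_{0\le j<k}
\left[\frac{(s\,Q_1\cdots Q_n)^{k-j}\,R_1\cdots R_j}{w_S(s)}\right]^{\frac{k}{n(k-j)-j}}.$$

\begin{introthm}
If $n=2k-1\ge3$, then
$$\max\{W_k,H_k\}\ \lesssim\ D_k(E(R),E(S))\ \lesssim\ \log(2S_k/S_1)\,\max\{W_k,H_k\}.$$
The logarithm can be omitted if $n=3$ or if $R_1=R_k$.
\end{introthm}

Here are three illustrations. For 3-dimensional ellipses, the proof gives
$$D_2\sim\max\Big\{W_2,\ \min\big\{Q_2Q_3,\ (Q_1Q_2Q_3)^{2/3}(S_2/S_1)^{1/3}\big\}\Big\}.$$
So the answer is not a function of the quotients $Q_i$ alone. If $n=2k-1$ and the domain is the unit sphere, then
$$D_k\sim V_S^{k/n}\,\big(S_k^k/(S_1\cdots S_k)\big)^{1/n}.$$
Finally, take $R=(\sqrt\epsilon,\sqrt\epsilon,1,1,1)$ and $S=(\epsilon,1,1,1,1)$. Both $W_3$ and $(*)$ give only $D_3\gtrsim1$, and the linear map has 3-dilation $\epsilon^{-1/2}$. By Theorem 2, the right value for the ellipses is $\epsilon^{-1/6}$, up to a logarithm.

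The constructions are the main part of the paper. They start from the idea behind Guth's h-principle for $k$-dilation \cite{G4}, which concerns maps from $S^p$ to spheres of lower dimension. Any region that is mapped into a $(k-1)$-complex costs nothing. So it is enough to control the map over a neighborhood $N$ of an $(n-k)$-skeleton of the target. We fold $N$ into a rectangle, letting the two hemispheres pass through each other. When $k>(n+1)/2$, general position shows that the folded copy is isotopic to the original one, and Theorem 1 follows.

When $k=(n+1)/2$, the folding spoils the linking numbers of cycles in $N$. We write the error as a sum of simple terms, scale by scale, and build a thick Hopf link for each term somewhere else in the domain. Then we split the cells of the skeleton into many strands and join the strands to these links by long thin fingers. The fingers take up almost no room. The room needed for the links at each scale is just what the lower bounds provide.

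Several other ingredients have precedents. Splitting a flux into many small pieces goes back to Kaufman \cite{K}. Filling a cycle through coarser and coarser grids comes from the Federer--Fleming deformation theorem, as used for instance in \cite{Y}. The lower bound $H_k$ refines the argument of Gromov explained in \cite{G0}. The idea of putting an isoperimetric profile into such an argument is Guth's: it appears in his work on 4-dimensional rectangles described in \cite{FP}. One of our two maps for $n=3$ is essentially Zel'dovich's thick tube (see \cite{G4}).

We do not know whether the logarithm in Theorem 2 is ever needed, and we do not treat rectangles in the critical case. The range $2\le k\le n/2$ also remains open. For small $k$ there are further obstructions from higher-order linking \cite{G3}.

Throughout, $m=n-k$. Maps are piecewise smooth, and the auxiliary Lipschitz maps between ellipses and their rectangular models are smoothed without comment. Since our targets have reflections, we need not distinguish degree $1$ from degree $-1$. Multiplying $R$ by $\lambda$ divides each of $D_k$, $W_k$ and $H_k$ by $\lambda^k$.

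\section{Estimates from widths}

We quote two results from \cite{G2}. The second is the case $k=1$ of the construction there, and is proved by repeatedly folding a strip back and forth.

\begin{prop}[Guth]\label{guth}
(a) Let $U\subset R$ be open, and let $F:(U,\partial U)\to(S,\partial S)$ have non-zero degree. Then $\Dil_k(F)\gtrsim W_k(R,S)$.

(b) Let $T$ be a rectangle with sides $T_1\le\dots\le T_n$, and suppose $T_1\cdots T_i\le R_1\cdots R_i$ for all $i$. Then there is a smooth embedding $T\to R$ whose inverse has 1-dilation $\lesssim1$.
\end{prop}

The terms of $W_k(R,S)$ with $j\ge1$ are $Q_1$ times the terms of $W_{k-1}(R',S')$. Hence
\begin{equation}\label{shift}
Q_1W_{k-1}(R',S')\le W_k(R,S).
\end{equation}

\begin{prop}\label{widthlower}
A map $F:E(R)\to E(S)$ of non-zero degree has $\Dil_k(F)\gtrsim W_k(R,S)$. For $k<n$, we also have $D_k(R,S)\gtrsim\max\{W_k(R,S),W_k(R',S')\}$.
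\end{prop}

\proof Scale $R$ so that $\Dil_k(F)=1$, and take $t$ much smaller than $R_1$ and $S_1$. Let $U$ be the set of points of $\RR^{n+1}$ whose distance from $[0,t]\times R$ lies in $(0,t)$. This shell fits in a rectangle with sides $3t,3R_1,\dots,3R_n$. It has a proper degree one map to $(0,t)\times E(R)$ with 1-dilation $\lesssim1$. Compose that map with $\mathrm{id}\times F$, which has $(k+1)$-dilation at most $1$. The ellipse $E(S)$ contains a bilipschitz copy of $S$. Applying Proposition \ref{guth}(a) to the preimage of $(0,t)\times S$, and then (\ref{shift}) in dimension $n+1$, we get $W_k(R,S)\lesssim1$.

A degree one map of rectangles restricts to a degree one map $\partial R\to\partial S$. These boundaries are bilipschitz to $E(R')$ and $E(S')$. So the second claim follows from the first and from Proposition \ref{guth}(a). \endproof

We will use part (b) in the following form.

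\begin{prop}\label{snake}
There is an embedding $g:S\to R$ with $\Dil_k(g^{-1})\lesssim W_k(R,S)$ for all $k$. There is another embedding, which takes the face $x_1=0$ into the face $x_1=0$, with $\Dil_k(g^{-1})\lesssim\max\{W_k(R,S),W_k(R',S')\}$ for $2\le k<n$.
\end{prop}

\proof Let $u$ be the least concave majorant of $i\mapsto\log(Q_1\cdots Q_i)$ on $\{0,\dots,n\}$. Then $e^{u(k)}=W_k(R,S)$. The numbers $\lambda_i=e^{u(i)-u(i-1)}$ are non-increasing, so the numbers $T_i=S_i/\lambda_i$ are non-decreasing, and $T_1\cdots T_i\le R_1\cdots R_i$. The linear map $T\to S$ has $k$-dilation $\lambda_1\cdots\lambda_k=W_k(R,S)$. Now use Proposition \ref{guth}(b).

For the second embedding, let $g':S'\to R'$ be given by the first claim, put $g(x_1,x')=(x_1/Q_1,g'(x'))$, and use (\ref{shift}). \endproof

\section{Linking and the isoperimetric profile}

In this section $n=2k-1$, so $k=m+1$. We prove the lower bound in Theorem 2.

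The function $w_R(r)=r\prod_{i\le m}\min(r,R_i)$ is increasing, and its inverse is
$$r_R(w)=\max_{0\le j<k}\big(w/(R_1\cdots R_j)\big)^{1/(k-j)}.$$
Therefore $H_k(R,S)\le1$ if and only if
\begin{equation}\label{H}
V_S\,s\le V_R\,r_R(w_S(s))\qquad\text{for all } 0<s\le S_k.
\end{equation}

We first fix a standard Hopf link. Let $D=B^k\times B^m$ be a product of balls of radius $4$. Write its points as $(t\omega,\eta)$ with $t\ge0$ and $\omega\in\Sp^m$. Fix a base point $*\in\Sp^m$ and a coordinate cube $I\subset\Sp^m\setminus\{*\}$. Define two tubes and their projections by
$$T_1=\{|(t-2,\eta)|\le1/4\},\qquad p_1=(t-2,\eta),$$
$$T_2=\{\omega\in I,\ 1/2\le|(t-2,\eta)|\le1\},\qquad p_2=(\omega,|(t-2,\eta)|).$$
The fibers are $m$-spheres. Two fibers of the same tube have linking number $0$, and fibers of different tubes have linking number $\pm1$. Each tube is \emph{standard}: its core bounds an embedded $k$-disc, and is framed by the radial direction together with a framing of that disc.

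A \emph{clasp with fluxes} $(\alpha,\beta)$ in a Riemannian $n$-sphere consists of a closed tubular neighborhood $Z$ of a point or of a sphere of dimension $\le m$, and a smooth map $\kappa:Z\to D$ with $\kappa^{-1}(\partial D)=\partial Z$. We require that $\kappa$ be a diffeomorphism over the complement of the set $\{(t*,\eta)\}$, which has codimension $m$. We also require that
$$\Dil_k(p_1\circ\kappa)\lesssim1/\alpha,\qquad \Dil_k(p_2\circ\kappa)\lesssim1/\beta$$
on the preimages of the tubes.

\begin{lemma}\label{clasps}
Let $r\le R_k$ and $w=w_R(r)$. Consider the part of $E(R)$ where $x_n$ lies in an interval of length $\ell\ge r$ inside $[-R_n/2,R_n/2]$. It contains $\gtrsim(\ell/R_n)\,V_R/(wr^m)$ disjoint clasps with fluxes $(r^k,w)$.
\end{lemma}

\proof Choose $i\le m$ with $R_i\le r\le R_{i+1}$, taking $i=0$ if $r<R_1$. Then $w=R_1\cdots R_i\,r^{k-i}$. Let $Y$ be the $i$-dimensional ellipse with axes $R_0,\dots,R_i$, or a point if $i=0$. The given part of $E(R)$ contains a uniformly bilipschitz copy of
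$$Y\times[0,R_{i+1}]\times\dots\times[0,R_{n-1}]\times[0,\ell].$$
So it contains the stated number of disjoint copies of $Z=Y\times B^{k-i}\times B^m$, with balls of radius $\sim r$. Use coordinates $(\theta,y,\eta)$ on $Z$, rescaled so that the balls have radius $4$.

The $m$-manifold $X=Y\times\Sp^{m-i}$, with the sphere of radius $r$, contains a bilipschitz copy of a rectangle of volume $\sim w/r$. Map this rectangle linearly onto $I$. Extend to a smooth map $\kappa_0:X\to\Sp^m$ which takes an open disc diffeomorphically onto $\Sp^m\setminus\{*\}$ and takes everything else to $*$. Put
$$\kappa(\theta,y,\eta)=\big(\gamma(|y|)\,\kappa_0(\theta,y/|y|),\ \eta\big).$$
Here $\gamma$ vanishes to infinite order at $0$, has $\gamma'>0$ elsewhere, and has $\gamma(t)=t$ for $t\ge1/2$. The map $p_1\circ\kappa$ has 1-dilation $\lesssim1/r$. The map $p_2\circ\kappa$ is the product of $\kappa_0$, which has Jacobian $\lesssim r/w$ over $I$, and a function with gradient $\lesssim1/r$. \endproof

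\begin{lemma}\label{profile}
Let $z$ be an integral $m$-cycle in $E(R)$ with filling volume $\gtrsim w$. Then $\Vol(z)\gtrsim w/r_R(w)$.
\end{lemma}

\proof Put $r=r_R(w)$ and work in $DR$. Divide the $i$-th side of $R$ into equal intervals of length $\sim\min(r,R_i)$. Each $m$-cell of the resulting grid has volume $\gtrsim w/r$.

Let $\mu$ be small. Independently for each $i$, choose a random window of relative length $\mu$, at the same position in every interval. Let $\chi_i$ be the monotone map that fixes the grid points, is linear on the windows, and is locally constant elsewhere. The expected value of $\chi_i'$ at any point is at most $2$. Let $\chi=(\chi_1,\dots,\chi_n)$ act on both halves of $DR$. By independence, $\chi(z)$ has expected volume $\lesssim\Vol(z)$, and the straight homotopy from $z$ to $\chi(z)$ has expected volume $\lesssim r\Vol(z)$.

The projection of $z$ to any $k$ coordinates is a compact null set. So, with probability tending to $1$ as $\mu\to0$, no point of $z$ has $k$ coordinates in windows, and then $\chi(z)$ lies in the $m$-skeleton. Choose $\chi$ with all three properties. If $\chi(z)\ne0$, then $w/r\lesssim\Vol(\chi(z))\lesssim\Vol(z)$. If $\chi(z)=0$, then the homotopy fills $z$, and so $w\lesssim r\Vol(z)$. \endproof

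\begin{prop}\label{linklower}
A map $F:E(R)\to E(S)$ of non-zero degree has $\Dil_k(F)\gtrsim H_k(R,S)$.
\end{prop}

\proof Scale so that $\Dil_k(F)=1$. Let $s\le S_k$ and $w=w_S(s)$. By Lemma \ref{clasps}, $E(S)$ contains $\gtrsim V_S/(ws^m)$ disjoint clasps with fluxes $(s^k,w)$. Apply the coarea formula to the maps $p_1\circ\kappa\circ F$ and sum over the clasps. We find that one of these maps has a regular fiber $z$ with
$$\Vol(z)\lesssim V_R\,s^{-k}\cdot\frac{ws^m}{V_S}=\frac{V_R\,w}{V_S\,s}.$$
For the same clasp, $z$ has linking number $\pm\deg F$ with every regular fiber of $p_2\circ\kappa\circ F$. A chain bounded by $z$ meets all these fibers, so it has volume $\gtrsim w$. By Lemma \ref{profile}, (\ref{H}) holds up to a constant factor. Hence $H_k\lesssim1$. \endproof

\section{Folding a skeleton}

We now begin the constructions. Assume $m\ge1$ and $n\ge\max(4,2m+1)$. Changing the sides of $S$ by bounded factors changes $D_k$, $W_k$ and $H_k$ by bounded factors. So from now on, until the last paragraphs of the paper, we assume that $S=\prod[0,S_i]$, that $S_1=1$, and that each $S_i$ is a power of $2$.

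Let $\lambda(t)=te^{-1/t}$, and let $\phi(x)=\sum_i\lambda(\dist(x_i,[0,S_i]))$. The sets $M_1=\{\phi\le1\}$ and $M=\{\phi\le2\}$ are smooth convex bodies containing $S$. The gradient lines of $\phi$ identify the region between their boundaries with a collar $\partial M\times[1,2]$.

A \emph{wall} is a hyperplane $x_i=c$ with $c\in\frac12+\ZZ$ and $0<c<S_i$. The gradient of $\phi$ is tangent to the walls. The walls cut $M$ into cells, dual to the faces of the unit cubical grid on $S$. Let $G\sub$$set M$ be the set of points lying on at least $k$ walls. It is the union of the cells of dimension $\le m$. Its boundary $\partial G=G\cap\partial M$ has dimension $m-1$. Inside the collar, $G$ is the union of the sets $\tau\times[1,2]$, where $\tau$ is a cell of $\partial G$. We call these sets \emph{legs}.

For a small $\epsilon=\epsilon(n)$, let $N\subset M$ be the set of points within $\epsilon$ of at least $k$ walls. Let $\chi_i:\RR\to[0,S_i]$ be a smooth monotone surjection which climbs by $1$ in the $\epsilon/2$-neighborhood of each wall and is locally constant elsewhere. The map $\Psi=(\chi_1,\dots,\chi_n):(M,\partial M)\to(S,\partial S)$ has degree one, and
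\begin{equation}\label{psi}
\Dil_1(\Psi)\lesssim1,\qquad \operatorname{rank}d\Psi<k\ \text{ outside }N.
\end{equation}

Let $\RR^n_+=\{x_1\ge0\}$, and call its boundary the \emph{floor}. An immersion $e:N\to\RR^n_+$ is \emph{neat} if the preimage of the floor is $N\cap\partial M$, and if $e$ has the form $(x,t)\mapsto(2-t,e_0(x))$ near $\partial M$. Choose $p\in\partial M$ with all coordinates negative. Then $p\notin N$, and $\Psi=0$ near $p$. By the uniqueness of discs and collars, there is a diffeomorphism $\iota:M\setminus\{p\}\to\RR^n_+$ which is neat on $N$ and is a fixed translation in the $x_1$-direction near $M_1$. We have no control over the geometry of $\iota$. The next proposition provides a substitute for it on $N$.

\begin{prop}\label{fold}
For suitable $\epsilon(n)$, there is a neat embedding $e:N\to\RR^n_+$ with the following properties.
\begin{enumerate}
\item $e=\iota$ on $N\cap M_1$.
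\item $|e(x)-x|\lesssim1$ and $\Dil_1(e^{-1})\lesssim1$. Up to integer translations, the restrictions of $e$ to unit cubes of $\RR^n$ come from a finite list depending only on $n$.
\item $e$ is homotopic to $\iota|_N$ through neat immersions. If $n\ge2m+2$, it is isotopic to $\iota|_N$ through neat embeddings.
\end{enumerate}
\end{prop}

\proof We must bend the legs down to the floor. We define $e$ near one leg at a time, in order of increasing dimension. Let $\tau$ have dimension $j\le m-1$. Suppose that $e$ is already an embedding near the union of $G\cap M_1$ and the earlier legs.

The derivative of $e$ is then given over the $j$-disc $\tau\times\{1\}\cup\partial\tau\times[1,2]$, and it has product form over the boundary $\partial\tau\times\{2\}$. We want to extend it to a bundle isomorphism over the leg which has product form over $\tau\times\{2\}$. The obstruction lies in
$$\pi_j(GL_n^+,GL_{n-1}^+)=\pi_j(\Sp^{n-1})=0.$$
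Now we use the Smale--Hirsch theorem in the following form \cite[Ch.~7]{EM}. Near a polyhedron of positive codimension, a bundle isomorphism of tangent bundles can be deformed to the derivative of an immersion. This can be done relative to a subpolyhedron near which it already is such a derivative, and also in families. We apply the theorem first to $\tau\times\{2\}\subset\partial M$, with the floor as target, and extend the result as a product. Then we apply it to the rest of the leg, with the open half-space as target. By intersecting the targets with a ball, we keep the image within a distance $C_j$ of $\tau$. Here $C_0<C_1<\cdots$ are dimensional constants fixed in advance.

Near the set where it is attached, the new leg is already embedded and disjoint from the earlier pieces. We perturb the rest of it into general position, first on the floor and then in the interior. Since $2(m-1)<n-1$ and $2m<n$, there are no double points. An immersion that is injective on a compact set is an embedding near that set, so the induction continues.

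To get uniform bounds, we organize the choices. Fix an integer $K$ much larger than all the $C_j$. We treat the legs in boundedly many rounds, according to their dimension and their position modulo $K$. Legs in the same round do not interact. In the first round, only finitely many extension problems occur, up to integer translation, even as $S$ varies. We fix one solution of each and always use it. Then only finitely many problems occur in the second round, and so on. In the end, $e$ is built from a finite list of local models. It is therefore defined, with the stated bounds, on a neighborhood of $G$ of uniform size. Distant points have distinct images because $|e(x)-x|\lesssim1$. Nearby points have distinct images, after shrinking the neighborhood uniformly, because the list is finite. This proves (1) and (2).

The regular homotopy in (3) is built leg by leg in the same way, with one parameter and with no need for bounds. The obstructions lie in $\pi_{j+1}(\Sp^{n-1})$, which is zero since $j+1\le m\le n-2$.

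Suppose that $n\ge2m+2$. The immersions in the homotopy are uniformly locally injective, and this survives small perturbations. Since $2(m-1)+1<n-1$ and $2m+1<n$, a generic perturbation makes all of them injective on $G$. They are then embeddings on some neighborhood of $G$. Pushing towards the walls, one coordinate at a time, isotopes $N$ within itself into that neighborhood. So $e$ and $\iota$ are isotopic on all of $N$. \endproof

\section{Maps above the critical dimension}

We prove Theorem 1. The lower bounds are in Proposition \ref{widthlower}. The hypothesis $k>(n+1)/2$ says that $n\ge2m+2$.

\begin{prop}\label{key}
If $(n+1)/2<k<n$, there is a degree one map $f:(S,\partial S)\to(S,\partial S)$ with $\Dil_k(f)\lesssim1$ which equals $0$ near every face except the face $x_1=0$.
\end{prop}

\proof By Proposition \ref{fold} and isotopy extension, there is a diffeomorphism $\Phi:\RR^n_+\to M\setminus\{p\}$ with $\Phi\circ e=\mathrm{id}_N$. The map $\Psi\circ\Phi$ has degree one, takes the floor to $\partial S$, and equals $0$ outside a compact set. On $e(N)$ it is $\Psi\circ e^{-1}$, which has 1-dilation $\lesssim1$. Everywhere else it has rank less than $k$, by (\ref{psi}).

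For a dimensional constant $C$, the set $e(N)$ is a compact subset of the box $[0,C)\times\prod_{i\ge2}(-C,S_i+C)$. Identify this box with $\RR^n_+$ by a diffeomorphism fixing $e(N)$. This does not affect the rank. Finally, identify the closure of the box with $S$ by an affine map, which has bounded distortion. \endproof

For rectangles, let $g$ be the second embedding from Proposition \ref{snake}. Extend $f\circ g^{-1}$ by $0$. This is a degree one map $(R,\partial R)\to(S,\partial S)$ with the required $k$-dilation.

For ellipses, reflect $f$ across the face $x_1=0$, sending the reflected copy to the other half of $DS$. After rescaling $x_1$ by a factor of $2$, we get a degree one map $S\to DS$ which is constant near $\partial S$ and has $k$-dilation $\lesssim1$. Use the first embedding from Proposition \ref{snake} to place $S$ in one half of $DR$, and extend by a constant. This finishes the proof of Theorem 1.

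\section{The error in the linking numbers}

In this section and the next, $n=2k-1\ge5$, so $k=m+1$ and $m\ge2$.

Let $\Sigma$ be the double of $M$, and let $\rho$ be the reflection exchanging its halves. From now on $G$, $N$, $\Psi$ and $e$ denote the doubled objects. Thus $\Psi:\Sigma\to DS$ has degree one and obeys (\ref{psi}). The embedding $e:N\to\RR^n$ turns $\rho$ into reflection in the floor. Identifying $\Sigma$ with $\RR^n\cup\{\infty\}$ by doubling $\iota$, we see that $e$ is regularly homotopic to the inclusion.

For disjoint integral $m$-cycles $\zeta,\zeta'$ in $N$, put
$$\Delta(\zeta,\zeta')=\lk(e\zeta,e\zeta')-\lk_\Sigma(\zeta,\zeta').$$
If $\zeta$ changes by the boundary of a chain in $N$, both linking numbers change by the same intersection number. So $\Delta$ is a $(-1)^k$-symmetric bilinear form on $H_m(N)$, which is the group of cellular $m$-cycles of $G$. For integral $m$-cochains $a,b$ on $G$, we write $\|a\|=\sum_\sigma|a(\sigma)|$ and
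$$[a,b](\zeta,\zeta')=a(\zeta)b(\zeta')+(-1)^k\,b(\zeta)a(\zeta').$$

\begin{prop}\label{error}
We can write $\Delta$ as a sum of terms $[a,b]$, grouped by scales $s=1,2,4,\dots,S_k$. At scale $s$ there are $\lesssim V_S/(w_S(s)s^m)$ terms, and each has $\|a\|\lesssim s^k$ and $\|b\|\lesssim w_S(s)$.
\end{prop}

\proof We first use the symmetry. Let $\zeta_+$ and $\zeta_-$ be the parts of a cellular cycle $\zeta$ in the two halves of $\Sigma$. Then
$$\zeta=z+(y-\rho y),\qquad z=\zeta_++\rho\zeta_-,\qquad y=-\rho\zeta_-.$$
Here $y$ is a relative cycle in $(M,\partial M)$. The cells that meet $\partial M$ cancel in $z$, so $z$ is an absolute cycle in the interior of $S$. Each coefficient of $y$ or $z$ is a signed sum of at most two coefficients of $\zeta$.

We have $\Delta(z,z')=0$, because $e$ is a translation on $N\cap S$. Since $\rho$ reverses orientation, $\Delta(\rho\zeta,\rho\zeta')=-\Delta(\zeta,\zeta')$. Since $\rho$ changes the sign of $y-\rho y$, it follows that $\Delta(y-\rho y,y'-\rho y')=0$. Therefore
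$$\Delta(\zeta,\zeta')=\Delta(y-\rho y,z')+(-1)^k\Delta(y'-\rho y',z).$$
It is now enough to write $\Delta(y-\rho y,z)$ as a sum of products $a(y)b(z)$ with the stated bounds. To make the cycles disjoint, we move $y$ by shifting every wall by $\epsilon/2$. No point lies on $k$ walls and on $k$ shifted walls, because $2k>n$. We treat the two linking numbers in $\Delta$ separately.

We compute $\lk(e(y-\rho y),ez)$ by sweeping $ez$ to infinity in a direction close to the positive $x_1$-direction. By Proposition \ref{fold}(2), we can choose one direction that is generic for all the local models. The image of $e$ lies in a slab $|x_1|\lesssim1$. So a cell of $z$ crosses only nearby cells of $y$, and only boundedly often. This linking number is thus a sum of $\lesssim V_S$ products of a coefficient of $y$ and a coefficient of $z$. We assign these terms to the scale $s=1$.

To compute $\lk_\Sigma(y-\rho y,z)$, we fill $z$ inside $S$, so that only $y\cap S$ matters. We may go on shifting the walls that carry $y$ until they have moved by $1/2$, and $y$ never meets $z$ on the way. Then $y\cap S$ has become a cycle $y_1$ in the unit cubical chain complex of $(S,\partial S)$. Each coefficient of $y_1$ is a coefficient of $y$. Up to sign, the linking number is the intersection number of $z$ with any relative filling of $y_1$.

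We build a filling scale by scale. Let $C_s$ be the relative chain complex of the grid with spacing $\min(s,S_i)$ in the $i$-th direction. In a direction with $S_i\ge2s$, collapse each interval $[2js,(2j+1)s]$ to its left endpoint, and stretch the next interval over both. This is a chain map fixing the two ends of $[0,S_i]$. It is chain homotopic to the identity by the operator sending the vertex $(2j+1)s$ to the collapsed interval. Taking tensor products gives a chain map $P:C_s\to C_{2s}\subset C_s$ and an operator $h$ with $1-P=\partial h+h\partial$. The operator $h$ sends each cell to a sum of $\lesssim1$ cells. Put $y_{2s}=Py_s$.

A cell of $C_s$ must be tangent to every direction $i$ with $S_i\le s$, since otherwise it lies in $\partial S$. In particular $C_{S_k}$ has no $m$-cells. Hence
$$y_1=\partial\sum_{s<S_k}h\,y_s.$$
For $s<S_k$, the same observation shows that every $k$-cell of $C_s$ has volume $w_S(s)$, and that $C_s$ has $\lesssim V_S/(w_S(s)s^m)$ cells. For each $m$-cell $\sigma$ of $C_s$, let $a(y)$ be the coefficient of $\sigma$ in $y_s$, and let $b(z)$ be the intersection number of $h\sigma$ with $z$. The cell $\sigma$ has $k$ normal directions, so $a(y)$ is a sum of at most $s^k$ coefficients of $y_1$. Each unit $k$-cube meets just one $m$-cell of $G$, so $\|b\|\lesssim w_S(s)$. \endproof

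The reflection is important here. A symmetric form that is given by a few local terms need not be a sum of a few terms $[a,b]$, because symmetrizing introduces a factor of $2$. Obstructions of order $2$ really do occur in this dimension, as Guth's twisting inequality \cite{G4} shows.

\section{Correcting the linking numbers}

We first record that, up to a bounded twist, linking numbers determine the isotopy class. Let $\tau\in\pi_m(SO(k))$ be the clutching class of the tangent bundle of $\Sp^k$. To \emph{twist} an $m$-handle means to reparametrize it by $(u,v)\mapsto(u,\tau(u)v)$, using a representative of $\tau$ supported in a disc in the core.

\begin{lemma}\label{isotopy}
Let $m\ge2$, and let $N'\subset\Sp^{2m+1}$ be a ball with $m$-handles attached. Let $e':N'\to\Sp^{2m+1}$ be an embedding which is regularly homotopic to the inclusion and preserves the linking numbers of disjoint $m$-cycles. Then, after twisting some of the handles once, $e'$ is isotopic to the inclusion.
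\end{lemma}

\proof We may assume that $e'$ is the identity on the ball. The core $\sigma_i$ of each handle closes up inside the ball to a cycle $\zeta_i$. Suppose that $e'$ is already the identity on $\sigma_1,\dots,\sigma_{i-1}$. The complement of these cores and the ball is $(m-1)$-connected. By the Hurewicz theorem and Alexander duality, its $m$-th homotopy group is detected by linking with $\zeta_1,\dots,\zeta_{i-1}$. So $e'(\sigma_i)$ and $\sigma_i$ are homotopic in this complement, relative to their boundary. In a simply connected $(2m+1)$-manifold with $m\ge2$, embedded $m$-discs that are homotopic relative to the boundary are isotopic relative to the boundary \cite{Ha}. By induction, we may assume that $e'$ is the identity on all the cores.

The $i$-th handle now differs from the inclusion by a framing $\omega_i\in\pi_m(SO(k))$. The regular homotopy shows that $\omega_i$ is stably trivial. The image of $\omega_i$ in $\pi_m(\Sp^m)$ is the change in the linking number of $\zeta_i$ with a parallel copy, which is zero. The stably trivial classes are the multiples of $\tau$ \cite[\S23]{St}. For $m$ odd, $\tau$ has image $\pm2$ in $\pi_m(\Sp^m)$, and so $\omega_i=0$. For $m$ even, $2\tau=0$, and so $\omega_i$ is $0$ or $\tau$. \endproof

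Let $B\subset\RR^n$ be a box with sides comparable to those of $S$ which contains $e(N)$ in its interior.

\begin{prop}\label{correct}
Suppose $\Delta=\sum_\gamma[a_\gamma,b_\gamma]$. Let $E$ be a Riemannian $n$-sphere, and let $g:B\to E$ be an embedding with $\Dil_k(g^{-1})\lesssim1$. Suppose that $E\setminus g(B)$ contains disjoint clasps $Z_\gamma$ with fluxes $(\|a_\gamma\|,\|b_\gamma\|)$. Then there is a degree one map $E\to DS$ with $k$-dilation $\lesssim1$.
\end{prop}

\proof We do not assume that the clasps are anywhere near the cells they serve. The proof has four steps.

\vskip3pt
{\it Step 1: passing to standard Hopf links.} Join each $Z_\gamma$ to $g(B)$ by a thin solid tube. In $\Sp^n$, join disjoint copies $D_\gamma$ of $D$ to $B$ in the same way, forming a ball. The maps $g^{-1}$ and $\kappa_\gamma$, which we may take to preserve orientation, extend over the tubes by diffeomorphisms. Send the rest of $E$ into the complementary ball, which is possible because that ball is contractible. We get a degree one map $\kappa:E\to\Sp^n$.

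The map $\kappa$ is a diffeomorphism over an open set $O$, consisting of the interior of the first ball minus a set of codimension $m\ge2$. We give $O$ the metric coming from $E$. The $k$-dilation of a map defined on part of $\Sp^n$ will always be measured after composing with $\kappa$.

Orient the fibers in $D_\gamma$ so that a fiber of $T_1$ has linking number $-1$ with a fiber of $T_2$. In the image of $p_1$, choose $\|a_\gamma\|$ disjoint cubes of side $\sim\|a_\gamma\|^{-1/k}$. We call their preimages \emph{cables}. Each cable has a projection $v$ onto $[-1,1]^k$ with $\Dil_k(v)\lesssim1$. We assign $|a_\gamma(\sigma)|$ of the cables to each oriented $m$-cell $\sigma$ of $G$. When $a_\gamma(\sigma)<0$, we reflect one coordinate of $v$, which reverses the orientation of the fibers. We do the same with $T_2$ and $b_\gamma$.

\vskip3pt
{\it Step 2: splitting cells into strands.} Around an interior point of each $m$-cell $\sigma$, away from the other walls, choose a box in $N$ with uniformly bilipschitz coordinates
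$$(u,v)\in\{u\in\RR^m:|u|\le3\}\times[-1,1]^k.$$
Here $\epsilon v$ lists the signed distances to the $k$ walls containing $\sigma$. On this box $\Psi$ has only $k$ non-constant coordinates. Up to translation they have the form $\chi(v_i)$, where $\chi$ is locally constant for $|v_i|\ge1/2$.

Let $\delta$ be very small. For $t\in\delta\ZZ^k\cap[-\frac12,\frac12]^k$, call the set $\{|u|\le2,\ |v-t|\le\delta/100\}$ a \emph{strand}. Choose a staircase function $\chi_\delta$ with slope $\lesssim1$ and with the same end values as $\chi$. We require it to be locally constant outside the $\delta/(100k)$-neighborhood of $\delta\ZZ\cap[-\frac12,\frac12]$. Replace each $\chi(v_i)$ by
$$(1-\beta)\chi(v_i)+\beta\chi_\delta(v_i),$$
where $\beta$ is a fixed bump function supported in the box and equal to $1$ on $\{|u|\le2\}\times[-\frac23,\frac23]^k$. This gives a degree one map $\Psi':\Sigma\to DS$ with $\Dil_1(\Psi')\lesssim1$.

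Obtain $N'$ from $N$ by deleting the part $|u|<2$ of each box, except for the strands. Outside $N'$, the map $\Psi'$ has rank less than $k$. Indeed, at a deleted point one of the $k$ coordinates above is locally constant. On a strand, $\Psi'$ depends only on $v$.

We claim that $N'$ is a ball with some of the strands attached as $m$-handles. The cubical complex $DS$ with one open $n$-cube removed is collapsible: collapse the punctured half onto $\partial S$, and then collapse the other half. Dually, the handles of $\Sigma$ given by the walls cancel in pairs, except for one $0$-handle and one $n$-handle. So the handles of index less than $m$, together with those $m$-handles that cancel $(m-1)$-handles, form a ball. Passing from $N$ to $N'$ replaces each $m$-handle by parallel copies, one for each strand. Keeping one copy of each cancelling handle proves the claim.

\vskip3pt
{\it Step 3: fingers.} For each cable assigned to $\sigma$ and each $t$, we will take the connected sum of the strand $t$ of $\sigma$ with the part $|v-t|\le\delta/100$ of the cable. This is the usual connected sum of framed submanifolds along an arc, and the projection $v$ extends over it. We must do it while keeping $\Dil_k(v)\lesssim1$.

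For each cable, choose a thin slice $\{\text{small $m$-disc}\}\times[-1,1]^k$ of the cable lying in $O$. Choose a similar slice of the part $|u|<1$ of the box of $\sigma$, using disjoint slices for different cables. The complement in $O$ of $e(N)$ and the cables is connected. So we can join the faces $v_1=1$ of the two slices by a solid tube in this complement, again using disjoint tubes for different cables. The two slices and the tube form a long box, with coordinates
$$(u,v)\in\{|u|\le\mu\}\times[-1,5]\times[-1,1]^{k-1}.$$
On the first slice, $v$ is the old projection. On the second slice, the old projection is $(4-v_1,v_2,\dots,v_k)$. We are free to choose the coordinates $u$ on the slices. We choose them to make the orientations agree, and we scale them down until the map $(u,v)$ has $k$-dilation $\lesssim1$ on both slices.

On the connecting tube we know only that $(u,v)$ has 1-dilation at most some integer $K$. The numbers $\mu$ and $K$ are uncontrolled, but they do not depend on $\delta$.

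Choose points $u_t$ with $|u_t|<\mu/2$ so that the points $(u_t,t_2,\dots,t_k)$ are $10K\delta$-separated. It is enough to let $u_t$ depend on $t_1$ and on the residues of $t_2/\delta,\dots,t_k/\delta$ modulo $10K$. So we need $\lesssim K^{k-1}/\delta$ separated values of $u_t$, and there is room for $\sim(\mu/K\delta)^m$ of them. Since $m\ge2$, this is possible when $\delta$ is small.

The arc for strand $t$ starts at $(u_t,t)$. It first moves diagonally, increasing $v_1$ and $v_2$ by $\delta/2$. It then runs in the $v_1$-direction until $v_1=2$, and continues by reflection in that hyperplane. The $\delta/10$-neighborhoods of these arcs are disjoint, and each of them misses all the other strands. In each neighborhood we insert a fixed model of the connected sum, scaled by $\delta$ and translation invariant along the straight part. Its projection onto the ball $|v-t|\le\delta/100$ has 1-dilation $\lesssim1$ in the coordinates of the long box.

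Finally we widen each finger about its axis, by a factor which grows from $1$ to $K$ for $3/4\le v_1\le1$, stays equal to $K$ for $1\le v_1\le3$, and returns to $1$ for $3\le v_1\le13/4$. There are no strands in this range, and the fingers remain disjoint. When $K\delta$ is small, the projection still has 1-dilation $\lesssim1$ in coordinates, so it has $k$-dilation $\lesssim1$ on the slices. On the connecting tube it has 1-dilation $\lesssim1/K$ in coordinates, and therefore 1-dilation $\lesssim1$ in the true metric.

The connected sum of a disc with spheres is a disc. So we have constructed a new embedding $e':N'\to\Sp^n$. It agrees with $e$ except on the parts $|u|<1$ of the strands, and there $\Dil_k(v\circ e'^{-1})\lesssim1$. Since $\Psi'$ depends only on $v$ in the strands,
\begin{equation}\label{controlled}
\Dil_k(\Psi'\circ e'^{-1})\lesssim1\quad\text{on }e'(N').
\end{equation}

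\vskip3pt
{\it Step 4: the isotopy.} Each attached sphere is standard. If we allow it to pass through everything else, we can shrink it and pull it back along its finger. So, with the new strands parametrized accordingly, $e'$ is regularly homotopic to $e|_{N'}$, and hence to the inclusion.

Let $\zeta,\zeta'$ be disjoint $m$-cycles in $N'$, which we may take to be unions of fibers of $v$ inside the strands. The traces of the connected sums give disjoint cobordisms in $\Sp^n\times[0,1]$, so we may undo the sums without changing $\lk(e'\zeta,e'\zeta')$. Then $e'\zeta$ becomes $e\zeta$ together with, for each $\gamma$, a signed total of $a_\gamma(\zeta)$ fibers of $T_1$ and $b_\gamma(\zeta)$ fibers of $T_2$ in $D_\gamma$. The balls $B$ and $D_\gamma$ are disjoint, so
$$\lk(e'\zeta,e'\zeta')=\lk(e\zeta,e\zeta')-\sum_\gamma[a_\gamma,b_\gamma](\zeta,\zeta')=\lk_\Sigma(\zeta,\zeta').$$

Now Lemma \ref{isotopy} applies. We make the twists in the parts $1<|u|<2$ of the strands, using a fixed representative of $\tau$. They are uniformly bilipschitz, so (\ref{controlled}) still holds. By isotopy extension, there is a diffeomorphism $\Phi:\Sp^n\to\Sigma$ with $\Phi\circ e'=\mathrm{id}_{N'}$. The map $\Psi'\circ\Phi\circ\kappa$ has degree one. It has $k$-dilation $\lesssim1$ on $\kappa^{-1}(e'(N'))$, and rank less than $k$ everywhere else. \endproof

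\section{Maps in the critical dimension}

We finish the proof of Theorem 2. The lower bound is given by Propositions \ref{widthlower} and \ref{linklower}.

Suppose first that $n\ge5$. Scale $R$ so that $\max\{W_k,H_k\}=1$. We compare the number of clasps that we need with the number that are available. Fix a scale $s\in\{1,2,4,\dots,S_k\}$, and put $w=w_S(s)$ and $r=r_R(w)$.

The term $l=k$ of $W_k$ gives $w\le S_1\cdots S_k\le R_1\cdots R_k$, so $r\le R_k$. Choose $j$ with $w=R_1\cdots R_j\,r^{k-j}$. Since $w\le S_1\cdots S_j\,s^{k-j}$, we have $(r/s)^{k-j}\le Q_1\cdots Q_j$. The term of $W_k$ with this $j$ and with $l=n$ gives $(Q_1\cdots Q_j)^m\le(V_R/V_S)^{k-j}$. Together with (\ref{H}), we obtain
\begin{equation}\label{two}
(r/s)^m\le V_R/V_S,\qquad s/r\le V_R/V_S.
\end{equation}

Take a term $[a,b]$ at scale $s$ in Proposition \ref{error}. Since $r^k\ge w\ge1$, we can write $a$ as a sum of $\lesssim1+(s/r)^k$ integral cochains of norm at most $r^k$. So the number of clasps with fluxes $(r^k,w)$ that we need at this scale is at most a constant times
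$$\frac{V_S}{ws^m}\Big(1+\frac{s^k}{r^k}\Big)=\theta_s\,\frac{V_R}{wr^m},
\qquad\text{where}\quad\theta_s=\frac{V_S}{V_R}\Big(\frac{r^m}{s^m}+\frac sr\Big).$$
By (\ref{two}), $\theta_s\le2$.

Let $E$ be obtained from $E(R)$ by multiplying the longest axis by $J=C(1+\sum_s\theta_s)$. By Lemma \ref{clasps} applied to $E$, the clasps for scale $s$ fit in a slab of $E$ of length $\lesssim\theta_sR_n+r$ in the $x_n$-direction. Doubling $s$ multiplies $r$ by at least $2^{1/k}$, so the sum of the values of $r$ is $\lesssim R_k\le R_n$. By Proposition \ref{snake}, one more slab of length $\lesssim R_n$ contains an embedded copy of $B$ with $\Dil_k(g^{-1})\lesssim1$. For $C$ large, all these slabs can be chosen disjoint.

Proposition \ref{correct} now gives a degree one map $E\to DS$ with $k$-dilation $\lesssim1$. The linear map $E(R)\to E$ has $k$-dilation at most $J$. Therefore
$$D_k(E(R),E(S))\lesssim J\lesssim\log(2S_k/S_1).$$

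If $R_1=R_k$, then $r=w^{1/k}$. Since $s\ge S_1$, doubling $s$ multiplies $w$ by at most $2^{k-1}$, and so it multiplies $s/r$ by at least $2^{1/k}$. Both parts of $\sum_s\theta_s$ are then dominated by geometric series, and $J\lesssim1$.

It remains to treat $n=3$ and $k=2$, where we can do without fingers. Taking $s=S_2$ in the definition of $H_2$ gives
$$H_2\ge\min\big\{Q_2Q_3,\ (Q_1Q_2Q_3)^{2/3}(S_2/S_1)^{1/3}\big\}.$$
So it is enough to prove that $D_2\lesssim1$ when $W_2\le1$ and one of these two quantities is at most $1$. This will also prove the formula in the introduction.

Suppose that $Q_2Q_3\le1$. In dimension 3, Guth's theorem on $(n-1)$-dilation \cite{G1} says that $D_2(R,S)\sim\max\{W_2,Q_2Q_3\}$. Doubling a map of rectangles gives the required map $DR\to DS$.

Otherwise $Q_2Q_3>1$ and the second quantity is at most $1$. Put $t=(S_1S_2)^{1/2}$, and let $T$ be the rectangle with sides $t$, $t$ and $S_2S_3/t$. Our assumption says that $V_T\le V_R$, and it follows that $t\le R_1/(Q_2Q_3)<R_1$. So Proposition \ref{guth}(b) embeds $T$ in $R$. The double $DT$ is bilipschitz to a capped cylinder over a round 2-sphere of radius $t$. Collapsing the boundary of each square cross-section of $T$, and the two ends, gives a degree one map $T\to DT$ with 1-dilation $\lesssim1$ which takes $\partial T$ to an arc. Send the rest of $DR$ into this arc, where the 2-dilation is zero. Finally, the linear map $T\to S$ has singular values $S_1/t$, $S_2/t$ and $t/S_2$, so its double $DT\to DS$ has 2-dilation $1$. The composition is the required map, and Theorem 2 is proved.

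\begin{thebibliography}{99}

\bibitem{FP} M. Abouzaid, N. Srivastava, R. Ward and L. Williams, First Proof Second Batch, arXiv:2606.18119. See the problem contributed by L. Guth.

\bibitem{EM} Y. Eliashberg and N. Mishachev, {\it Introduction to the h-Principle}, Graduate Studies in Mathematics 48, Amer. Math. Soc., 2002.

\bibitem{G0} L. Guth, Isoperimetric inequalities and rational homotopy invariants, arXiv:0802.3550.

\bibitem{G1} L. Guth, The width-volume inequality, Geom. Funct. Anal. 17 (2007), 1139--1179.

\bibitem{G2} L. Guth, Area-expanding embeddings of rectangles, arXiv:0710.0403.

\bibitem{G3} L. Guth, Directional isoperimetric inequalities and rational homotopy invariants, arXiv:0802.3549.

\bibitem{G4} L. Guth, Contraction of areas vs. topology of mappings, Geom. Funct. Anal. 23 (2013), 1804--1902.

\bibitem{Ha} A. Haefliger, Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es, Comment. Math. Helv. 36 (1961), 47--82.

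\bibitem{K} R. Kaufman, A singular map of a cube onto a square, J. Differential Geom. 14 (1979), 593--594.

\bibitem{St} N. Steenrod, {\it The Topology of Fibre Bundles}, Princeton University Press, 1951.

\bibitem{Y} R. Young, Filling inequalities for nilpotent groups through approximations, Groups Geom. Dyn. 7 (2013), 977--1011.

\end{thebibliography}

\end{document}
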